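\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\abfr}{\mathrm{ab},\mathrm{fr}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Vol}{Vol}
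\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Oeljeklaus-Toma manifolds and finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling showed that the fundamental group of an Oeljeklaus-Toma manifold with
one complex place determines its number field. We prove that the finite
quotients of this group suffice, and we treat every signature: the field is
determined exactly when the manifold is of simple type. We also find all
finitely generated residually finite groups with the same finite quotients.
They are counted by ideal classes. With one complex place, the covers of prime
degree already determine the manifold up to diffeomorphism.
\end{abstract}
\maketitle

Throughout, $K$ is a number field with $s\geq1$ real and $t\geq1$ complex
places, and $U$ is a group of totally positive units which is
\emph{admissible}: the logarithms of the real embeddings map it isomorphically
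onto a full lattice in $\R^s$. An Oeljeklaus-Toma manifold \cite{OT} is a
compact complex manifold of the form
\[
X=X(K;U):=(\HH^s\times\C^t)/\pi,\qquad \pi:=\OO_K\rtimes U.
\]
We put $L:=\Q(U)$ and $d:=[K:L]$, and write $\St(K/L)\in\Cl(L)$ for the Steinitz
class of the $\OO_L$-module $\OO_K$. One says that $X$ is of \emph{simple type}
if $d=1$. An \emph{isomorphism of pairs} $(L,U)\to(L',U')$ is a field isomorphism
carrying $U$ onto $U'$. Primed letters belong to a second manifold
$X'=X(K';U')$. For a group $\Gamma$ we write $\Gamma_{\abfr}$ for its
abelianization modulo torsion and $\widehat\Gamma$ for its profinite completion.

Braunling \cite[Prop.~1]{Br} recovered $K$ from $\pi$ when $t=1$, and gave an
example with $t=4$ where this is impossible. Our main result needs only the set
of isomorphism classes of finite quotients of $\pi$, and it decides for every
Oeljeklaus-Toma manifold whether $K$ can be recovered.

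\begin{proposition}\label{main}
Let $X$ and $X'$ be Oeljeklaus-Toma manifolds of arbitrary signatures.
\begin{enumerate}
\item The groups $\pi$ and $\pi'$ have the same finite quotients if and only if
$d=d'$ and $(L,U)\cong(L',U')$.
\item They are isomorphic if and only if $d=d'$ and some isomorphism of pairs
takes $\St(K/L)$ to $\St(K'/L')$. In that case $X$ and $X'$ are diffeomorphic.
\item If $X$ is of simple type and $\pi'$ has the same finite quotients as $\pi$,
then $(K,U)\cong(K',U')$ and $X'$ is diffeomorphic to $X$.
\item If $X$ is not of simple type, there are infinitely many fields
$K'\supset L$, with pairwise distinct Galois closures, for which $X(K';U)$ is
diffeomorphic to $X$.
\end{enumerate}
\end{proposition}

All manifolds with $t\leq s+2$ are of simple type. Corollary~\ref{signatures}
lists exactly the signatures for which recovery always works. In (3) one cannot
ask for a biholomorphism, since the complex structure also depends on a choice
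of complex embeddings \cite{Ka}.

Next, we allow the second group to be arbitrary. The \emph{genus}
$\mathfrak g(\pi)$ is the set of isomorphism classes of finitely generated
residually finite groups with the same finite quotients as $\pi$. Let
$\Aut(L,U)$ be the automorphism group of the pair, and let $a(\Gamma)$ be the
order of the image of $\Aut(\Gamma)$ in $\Aut(\Gamma_{\abfr})$.

\begin{proposition}\label{genus}
For every Oeljeklaus-Toma manifold there is a bijection
\[
\Cl(L)/\Aut(L,U)\overset{\sim}{\longrightarrow}\mathfrak g(\pi),\qquad
[\fa]\longmapsto(\OO_L^{d-1}\oplus\fa)\rtimes U.
\]
In particular, $\pi$ is determined by its finite quotients among all finitely
generated residually finite groups if and only if $h_L=1$. For simple type,
\begin{equation}\label{classnumber}
h_K=\sum_{\Gamma\in\mathfrak g(\pi)}\frac{a(\pi)}{a(\Gamma)},
\end{equation}
and $h_K=\#\mathfrak g(\pi)$ if moreover $\gcd(s,2t)=1$.
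\end{proposition}

Braunling and Vuletescu \cite{BV} ask how the class number can be read off from
$X$, a question they leave open even for $t=1$. Equation~\ref{classnumber} is an
answer in terms of the fundamental group.

A small part of the finite quotients is often enough. For a prime $p$, let
$D_p(X)$ be the set of $k>1$ such that $X$ has a connected $p$-sheeted cover whose
Galois closure has degree $pk$. Call $X$ \emph{stably simple} if every subgroup
of finite index in $U$ generates $K$.

\begin{proposition}\label{primecovers}
Let $X$ and $X'$ be stably simple, and suppose $D_p(X)=D_p(X')$ for all $p$
outside a set of Dirichlet density zero. Then some isomorphism $K\to K'$ makes $U$
and $U'$ commensurable. If $\#\Aut(K)\leq2$, then $(K,U)\cong(K',U')$, so $X$ and
$X'$ are diffeomorphic.
\end{proposition}

For manifolds with one complex place, stable simplicity and $\#\Aut(K)\leq2$ are
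both automatic. Finally, the genus accounts for the class number in the volume
formula of \cite{Br}; see \S\ref{volume}.

\section{Parallels to earlier rigidity results}

\begin{enumerate}
\item The passage from the discrete group $\pi$ to a field, through the action of
$\pi_{\abfr}$ on $\OO_K$, comes from \cite{Br}, which builds on \cite{PV}. It was
used in \cite{BV} to compute $\Aut(\pi)$ for simple type and any $t$. Part (2) of
Proposition~\ref{main} is a routine extension of this argument.

\item The profinite ring $\OO_K\otimes\widehat\Z$ does not determine $K$, as there
are non-isomorphic fields with isomorphic adele rings \cite{Ko}. Among fields
with $t=1$ the zeta function does determine the field \cite{CHLR}. Our argument
does not use this, works for all $t$, and recovers $U$ too.

\item The central difficulty is that an isomorphism of completions acts on the
completed abelianization by a matrix over $\widehat\Z$. One has to prove that it
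is \emph{regular}, meaning that the matrix is integral. For hyperbolic
$3$-manifolds Liu \cite{Liu} reduced this to a scalar $\mu\in\widehat\Z^\times$, and
Hanany \cite{Ha} proved $\mu=\pm1$; see also \cite{Xu}. Hanany's result on
one-variable polynomials \cite[Cor.~1.6]{Ha} is the closest predecessor of our
Proposition~\ref{regular}, and essentially contains the case $s=1$ of it. For
$s\geq2$ no reduction to a scalar is available to us, and we treat all ranks at
once. Our tool is the combination of Kummer theory and Chebotarev's theorem
known from the support problem \cite{CS,KP}, here with an unknown matching of
primes.

\item A polycyclic group shares its finite quotients with only finitely many
polycyclic groups \cite{GPS}. Ideal classes enter the genus of $\Z^2\rtimes\Z$ in
work of Nery \cite{Ne}; see also \cite{Ue}. Wykowski \cite{Wy} determined the
genus of modules over Dedekind domains, and used the support problem to prove
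that solvable Baumslag-Solitar groups are profinitely rigid. The overall plan of
our proof of Proposition~\ref{genus} is similar to his.
\end{enumerate}

\section{Preparations}

\begin{lemma}\label{structure}
The degree $d$ is odd. Every real embedding of $L$ has exactly one real extension
to $K$, and $[L:\Q]\geq s+2$.
\end{lemma}

\begin{proof}
By admissibility, no two real embeddings of $K$ agree on $U$. So a real embedding
of $L$ has at most one real extension, and at least one of them has exactly one.
The non-real extensions come in pairs, so $d$ is odd. It follows that every real
embedding of $L$ has a real extension, so $L$ has $s$ real places. As $U$ has rank
$s$, the Unit Theorem forces $L$ to have a complex place.
\end{proof}

Hence $d>1$ implies $s+2t\geq3(s+2)$, that is, $t\geq s+3$. Subgroups of finite
index in $U$ are admissible, so $X$ is stably simple whenever $t\leq s+2$. Note
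also that $\Aut(K)$ acts freely on the real and on the non-real embeddings of $K$.
Its order therefore divides $\gcd(s,2t)$.

By a \emph{lattice} we mean a non-zero finitely generated torsion-free
$\OO_L$-module $P$. By Steinitz's theorem, $P$ is projective and is classified by
its rank $r$ and the class $\St(P)\in\Cl(L)$ of $\bigwedge^rP$. The commutator
subgroup of $P\rtimes U$ is $JP$, where $J\neq0$ is the ideal generated by all
$u-1$ with $u\in U$. Since $P/JP$ is finite,
\begin{equation}\label{kernel}
(P\rtimes U)_{\abfr}=U,\quad\text{and the kernel of the projection is }P.
\end{equation}

\begin{lemma}\label{isos}
Let $P$ and $P'$ be lattices over $\OO_L$ and $\OO_{L'}$. An isomorphism
$\alpha:U\to U'$ is induced by an isomorphism $P\rtimes U\to P'\rtimes U'$ if and
only if the ranks of $P$ and $P'$ agree and $\alpha$ extends to an isomorphism of
pairs taking $\St(P)$ to $\St(P')$. If this holds for $P=\OO_K$ and $P'=\OO_{K'}$,
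then $X$ and $X'$ are diffeomorphic.
\end{lemma}

\begin{proof}
By Equation~\ref{kernel}, a group isomorphism induces $\alpha:U\to U'$ and
$\beta:P\to P'$ with $\beta(ux)=\alpha(u)\beta(x)$. The subalgebra of
$\operatorname{End}_\Q(P\otimes\Q)$ generated by $U$ is $L$, and likewise for $L'$.
So conjugation by $\beta$ is a field isomorphism $L\to L'$ extending $\alpha$, and
$\beta$ is semilinear for it. Thus ranks and Steinitz classes correspond.
Conversely, Steinitz's theorem provides a semilinear bijection $\beta$, and
$(\beta,\alpha)$ is a group isomorphism.

For the last claim write $z_j=x_j+iy_j$ on the factors $\HH$. The $x_j$ together
with the coordinates of $\C^t$ give a point of $\OO_K\otimes\R$. The $\log y_j$ give
a point of $\R^s=U\otimes\R$. In these coordinates
\[
X=\bigl((\OO_K\otimes\R)\times(U\otimes\R)\bigr)/\pi,
\]
where $\pi$ acts affinely on the first factor and through translations by $U$ on
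the second. The real linear extension of $(\beta,\alpha)$ is equivariant and
descends to a diffeomorphism.
\end{proof}

Two finitely generated groups have the same finite quotients if and only if
their profinite completions are isomorphic topological groups \cite{DFPR}. The
completion of $P\rtimes U$ is $\widehat P\rtimes\widehat U$, where
$\widehat P=P\otimes\widehat\Z$ is free of rank $r$ over $\OO_L\otimes\widehat\Z$. So
it depends on $P$ only through $r$. Homomorphisms to finite groups or to $\Z$ will
be extended to completions without change of notation.

Let $N/\Q$ be a finite Galois extension containing $L$. Let $p$ split completely
in $N$, and fix a prime $\fP\mid p$ of $N$. A bar denotes reduction modulo $\fP$.
Each embedding $\sigma:L\to N$ gives a character $\bar\sigma:U\to\F_p^\times$.

\begin{lemma}\label{characters}
A character $\eta:U\to\F_p^\times$ admits a non-zero additive map $f:P\to\F_p$
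with $f(ux)=\eta(u)f(x)$ if and only if $\eta=\bar\sigma$ for some $\sigma$.
\end{lemma}

\begin{proof}
The reductions of the embeddings identify $\OO_L/p$ with $\prod_\sigma\F_p$, and
$P/pP$ is free over this ring. So $P/pP$ is a direct sum of copies of the
characters $\bar\sigma$, each of which occurs.
\end{proof}

\section{Prescribed reductions}

The following is a form of the classical fact that Kummer extensions are maximal
up to a bounded index, cf.\ \cite{Ri,CS}. We include the proof.

\begin{lemma}\label{kummer}
Let $N/\Q$ be finite Galois and let $W\subset N^\times$ be a finitely generated
subgroup. There is an integer $e\geq1$ with the following property. Let
$\psi\in\Hom(W,\Z)$, let $m\geq1$, and let $\mathcal Z$ be a set of primes of
Dirichlet density zero. Then there are a prime $p\notin\mathcal Z$ splitting
completely in $N$, a prime $\fP\mid p$ at which all elements of $W$ are units, and
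a homomorphism $\lambda:\F_p^\times\to\Z/m$ such that
\[
\lambda(\bar w)=e\psi(w)\bmod m\qquad\text{for all }w\in W.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the number of roots of unity in $N$. Let $W^*$ consist of the
elements of $N^\times$ with a positive power in $W$. It lies in a group of
$S$-units, so $i:=[W^*:W]$ is finite. Put $e:=\omega i$.

Let $E:=N(\mu_m)$ and $G:=\Gal(E/N)\subseteq(\Z/m)^\times$. As $G$ is abelian, each
$a\in G$ acts trivially on $H^1(G,\mu_m)$. So this group is killed by $m$ and by all
$a-1$. The greatest common divisor of these integers is $\#\mu_m^G$, which divides
$\omega$.

Suppose $w\in W$ and $w=y^m$ with $y\in E$. The $\omega$-th power of the cocycle
$g\mapsto g(y)/y$ is a coboundary. Hence $w^\omega=x^m$ for some $x\in N^\times$. Then
$x\in W^*$, so $w^e=(x^i)^m\in W^m$. Therefore $e\psi\bmod m$ vanishes on
$W\cap E^{\times m}$.

Fix a generator $\zeta$ of $\mu_m$. By Kummer theory there is
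$g\in\Gal(E(W^{1/m})/E)$ with $g(w^{1/m})=\zeta^{e\psi(w)}w^{1/m}$ for all $w\in W$. By
Chebotarev's theorem the primes of $E$ with Frobenius $g$ have positive density.
We may therefore choose one, say $\mathfrak Q$, which is unramified of degree one
over $\Q$, lies over a prime $p\notin\mathcal Z$ not dividing $m$, and at which $W$
consists of units. Then $p$ splits completely in $N$, we have $m\mid p-1$, and
\[
w^{(p-1)/m}\equiv\zeta^{e\psi(w)}\pmod{\mathfrak Q}.
\]
Take $\fP$ below $\mathfrak Q$ and define $\lambda$ by
$x^{(p-1)/m}\equiv\zeta^{\lambda(x)}$.
\end{proof}

\section{Regularity}\label{sectregular}

Let $P$ be a lattice and let $\Gamma$ be any finitely generated residually finite
group with an isomorphism $\widehat\Gamma\cong\widehat P\rtimes\widehat U$. We use it
to regard $\Gamma$ as a dense subgroup of $\widehat P\rtimes\widehat U$. Put
\[
A:=\Gamma_{\abfr},\qquad M:=\ker(\Gamma\to A).
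\]
The abelianization of $\widehat\Gamma$ modulo torsion is $\widehat A$. By
Equation~\ref{kernel} it is also $\widehat U$. We obtain an isomorphism
\[
\varphi:\widehat A\overset{\sim}{\longrightarrow}\widehat U,
\]
and the kernel of $\widehat\Gamma\to\widehat A$ is $\widehat P$.

\begin{lemma}\label{module}
The group $M$ is a non-zero finitely generated $\Z[A]$-module, torsion-free over
$\Z$. It is contained in $\widehat P$, and $a\in A$ acts on it as $\varphi(a)$. The
inclusion identifies $\widehat P$ with the completion of $M$ with respect to its
submodules of finite index.
\end{lemma}

\begin{proof}
Profinite completion is right exact, so $M$ is a dense subgroup of $\widehat P$. In
particular it is abelian, torsion-free and non-zero, and the action is as stated.
Since $\Gamma$ is finitely generated and $A$ is finitely presented, $M$ is the
normal closure of a finite set. So it is finitely generated over $\Z[A]$.

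A normal subgroup of finite index in $\Gamma$ meets $M$ in a submodule of finite
index. Conversely, let $M_0\subseteq M$ be such a submodule. Then $\Gamma/M_0$ is
polycyclic, hence residually finite, so the finite group $M/M_0$ injects into a
finite quotient of $\Gamma/M_0$. Thus these submodules define the topology that
$M$ inherits from $\widehat\Gamma$.
\end{proof}

\begin{proposition}\label{regular}
We have $\varphi(A)=U$.
\end{proposition}

\begin{proof}
\emph{(Step 1: an algebraic character)} The non-zero finitely generated
$\Q[A]$-module $M\otimes\Q$ has a simple quotient $F$. By the Nullstellensatz, $F$ is
a number field. This gives a character $\chi:A\to F^\times$ and a non-zero additive
map $f:M\to F$ with $f(ax)=\chi(a)f(x)$. Choose a finite Galois extension $N/\Q$
containing $F$ and $L$. Let $W\subset N^\times$ be generated by $\chi(A)$ and by the
groups $\sigma U$ for all embeddings $\sigma:L\to N$.

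\emph{(Step 2: matching modulo primes)} Fix generators $x_1,\dots,x_k$ of the module
$M$. Let $p$ split completely in $N$ and let $\fP\mid p$. After excluding finitely
many $p$, the elements of $W$ and the non-zero $f(x_j)$ are units at $\fP$. Then $f$
reduces to a surjection $M\to\F_p$, equivariant for $\bar\chi$. By
Lemma~\ref{module} it extends continuously to $\widehat P$. By density, the extension
is equivariant for the character $\bar\chi\circ\varphi^{-1}$ of $\widehat U$, and is
non-zero on $P$. Lemma~\ref{characters} now yields an embedding $\sigma$, depending
on $\fP$, with
\begin{equation}\label{match}
\bar\chi=\bar\sigma\circ\varphi\qquad\text{on }\widehat A.
\end{equation}

\emph{(Step 3: a single embedding)} For each $\sigma$ consider the subgroup
\[
H_\sigma:=\{\psi\in\Hom(W,\Z)\mid(\psi\chi)(a)=(\psi\sigma)(\varphi(a))
\text{ in }\widehat\Z\text{ for all }a\in A\}.
\]
Here $\psi\sigma:U\to\Z$ has been extended to $\widehat U\to\widehat\Z$. Let $\psi$ and
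$m$ be arbitrary, and choose $p,\fP,\lambda$ by Lemma~\ref{kummer}, avoiding the
primes excluded in Step 2. For every $\sigma$, the maps $\lambda\bar\sigma$ and
$e\psi\sigma\bmod m$ agree on $U$, hence on $\widehat U$. Applying $\lambda$ to
Equation~\ref{match} gives some $\sigma$ with
\[
e\,(\psi\chi)(a)\equiv e\,(\psi\sigma)(\varphi(a))\pmod{m\widehat\Z}
\qquad\text{for all }a\in A.
\]
Let $m$ run through $1!,2!,3!,\dots$. One $\sigma$ occurs infinitely often, and for it
the two sides are equal. As $\widehat\Z$ is torsion-free, $\psi\in H_\sigma$.

So $\Hom(W,\Z)$ is the union of the finitely many $H_\sigma$, and one of them must
have full rank. But $\Hom(W,\Z)/H_\sigma$ embeds in $\Hom(A,\widehat\Z)$ and is
therefore torsion-free. Hence $H_\sigma=\Hom(W,\Z)$ for some $\sigma$.

\emph{(Step 4: integrality)} For this $\sigma$, we have
$(\psi\sigma)(\varphi(a))\in\Z$ for all $\psi$ and $a$. Since $\sigma$ embeds $U$ in
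$W$, the maps $\psi\sigma$ form a subgroup of finite index in $\Hom(U,\Z)$. So each
coordinate of $\varphi(a)\in\widehat U\cong\widehat\Z^s$ has a non-zero multiple in $\Z$.
As $\widehat\Z/\Z$ is torsion-free, $\varphi(a)\in U$. Finally, $\varphi(A)$ is dense in
$\widehat U$, so it lies in no proper subgroup of finite index of $U$. Hence it
equals $U$.
\end{proof}

\section{Proof of Proposition \ref{genus}}

\begin{proof}[Proof of Prop. \ref{genus}]
The groups $(\OO_L^{d-1}\oplus\fa)\rtimes U$ are polycyclic and have the same
completion as $\pi$, so they lie in $\mathfrak g(\pi)$. By Lemma~\ref{isos}, two of
them are isomorphic exactly when their ideal classes are in the same
$\Aut(L,U)$-orbit. It remains to prove surjectivity.

Let $\Gamma\in\mathfrak g(\pi)$ and use the notation of \S\ref{sectregular} with
$P=\OO_K$. By Proposition~\ref{regular} we may identify $A$ with $U$. Then
$\Gamma\subseteq\widehat P\rtimes U$, and we have an extension
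\begin{equation}\label{extension}
1\longrightarrow M\longrightarrow\Gamma\longrightarrow U\longrightarrow1.
\end{equation}
The group ring of $U$ acts on $M$ through the order $R\subseteq\OO_L$ generated by
$U$. By Lemma~\ref{module}, $M$ is therefore free of finite rank over $\Z$. The
submodules $mM$ are cofinal among those of finite index, so the same lemma gives
$M\otimes\widehat\Z=\widehat P$.

Let $k:=[\OO_L:R]$, $c\in\OO_L$ and $x\in M$. Then $kcx$ lies in
$M\cap k\widehat P=kM$. As $\widehat P$ is torsion-free, $cx\in M$. So $M$ is an
$\OO_L$-lattice. It has the same $\Z$-rank as $P$, hence
$M\cong\OO_L^{d-1}\oplus\fa$ for some ideal $\fa$.

The pushout of Sequence~\ref{extension} along $M\to\widehat P$ is the split
extension $\widehat P\rtimes U$. So its class lies in the kernel of
\[
H^2(U,M)\longrightarrow H^2(U,M\otimes\widehat\Z)=H^2(U,M)\otimes\widehat\Z.
\]
The equality holds because $\widehat\Z$ is flat over $\Z$ and the trivial module has
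a finite resolution by finitely generated free $\Z[U]$-modules. The same resolution
shows that $H^2(U,M)$ is finitely generated, so the displayed map is injective.
Hence $\Gamma\cong M\rtimes U$, and the bijection is proved.

The trivial ideal class is an orbit by itself, so there is a single orbit if and
only if $h_L=1$. By Lemma~\ref{isos}, $a(M\rtimes U)$ is the order of the stabilizer
of $\St(M)$ in $\Aut(L,U)$. For simple type this gives $a(\pi)=\#\Aut(K,U)$, and
$a(\pi)/a(\Gamma)$ is the length of the orbit belonging to $\Gamma$. This proves
Equation~\ref{classnumber}. If $\gcd(s,2t)=1$, then $\Aut(K)$ is trivial.
\end{proof}

\section{Prescribed Steinitz class}

Vemulapalli \cite{Ve} proved that every ideal class is the Steinitz class of an
extension of any given degree $d\geq2$. We also need control of the real places, so
we give a separate construction for odd $d$. The device of sieving in a family
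whose discriminant splits into linear factors goes back to Kedlaya \cite{Ke}.

\begin{lemma}\label{steinitz}
Let $L$ be a number field with a real place, $d\geq3$ odd, and $c\in\Cl(L)$. For all
but finitely many primes $\fl$ of $L$ there is an extension $K'/L$ of degree $d$,
ramified at $\fl$, such that $\St(K'/L)=c$ and every real embedding of $L$ has
exactly one real extension to $K'$.
\end{lemma}

\begin{proof}
For $b\in\OO_L$ put
\[
f(x):=x^{d-1}(x-1)-b,\qquad g(b):=d^db+(d-1)^{d-1}.
\]
The roots of $f'$ are $0$, of multiplicity $d-2$, and $(d-1)/d$. Hence
$\operatorname{disc}f=\pm b^{d-2}g(b)$. Fix distinct primes $\fq,\fr$ not dividing
$d(d-1)$, with $[\fq]=c^{-1}$. Let $\fl$ be any further prime not dividing $d(d-1)$.
Let $S$ consist of $\fq,\fr,\fl$ and the primes dividing $d(d-1)$. We claim that there
is a totally positive $b$ such that:
\begin{enumerate}
\item[(a)] $b\equiv1$ modulo every prime dividing $d(d-1)$;
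\item[(b)] $v_\fq(g(b))=2$ and $v_\fl(b)=1$;
\item[(c)] $f$ has no root in $\OO_L/\fr$;
\item[(d)] $v_\fp(b)\leq1$ and $v_\fp(g(b))\leq1$ for all $\fp\notin S$.
\end{enumerate}

\emph{(Existence of $b$)} The map $x\mapsto x^{d-1}(x-1)$ on $\OO_L/\fr$ sends both $0$
and $1$ to $0$, so it is not surjective. Thus (a)--(c) define a non-empty set of
residue classes modulo an ideal supported on $S$, of density $\delta_0>0$, say. For
$\fp\notin S$, condition (d) removes at most two classes modulo $\fp^2$.

Let $n:=[L:\Q]$, and let $B(T)$ be the set of totally positive $b\in\OO_L$ whose
conjugates all have absolute value at most $T$. Its size is asymptotic to a positive
multiple of $T^n$, and it equidistributes modulo any fixed ideal. Impose (a)--(c),
and (d) for $\Nm\fp\leq z$. As $T\to\infty$, the surviving proportion tends to a limit
which is at least
\[
\delta:=\delta_0\prod_{\fp\notin S}\bigl(1-2\Nm\fp^{-2}\bigr)>0.
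\]
A non-zero element of an ideal $\mathfrak b$ has a conjugate of absolute value at
least $\Nm\mathfrak b^{1/n}$. By packing, $\mathfrak b$ therefore has
$O(T^n/\Nm\mathfrak b)$ non-zero elements with all conjugates bounded by $T$,
uniformly in $\mathfrak b$ and $T$. Both $b$ and $g(b)$ are non-zero, have conjugates of
size $O(T)$, and determine $b$. So the proportion of $B(T)$ violating (d) at some
prime of norm $>z$ is $O(\sum_{\Nm\fp>z}\Nm\fp^{-2})$. For large $z$ this is less than
$\delta/2$, which proves the claim.

\emph{(The field)} Suppose $\fp\nmid d(d-1)$ and $v_\fp(b)=1$. By Hensel's Lemma, $f$
factors over $\OO_{L,\fp}$ into an Eisenstein polynomial of degree $d-1$ and a linear
factor, coprime modulo $\fp$. Take $\fp=\fl$. If $f$ were reducible over $L$, it would
then have a root in $\OO_L$, contrary to (c). So $K':=L(\theta)$ with $f(\theta)=0$ has
degree $d$ and is ramified at $\fl$. The real function $x^{d-1}(x-1)$ is $\leq0$ for
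$x\leq1$ and strictly increasing for $x\geq1$. As $b$ is totally positive, $f$ has
exactly one real root at each real place.

\emph{(The Steinitz class)} The order $\OO_L[\theta]$ is maximal at the primes
$\fp\nmid d(d-1)$ with $v_\fp(b)=1$, by the factorization above. At primes dividing
$d(d-1)$ the discriminant is a unit by (a). It is a unit at $\fr$ as well, since a
multiple root modulo $\fr$ would be $0$ or $(d-1)/d$, contrary to (c). At all remaining
primes except $\fq$ it has valuation at most one, so the order is maximal there too.

At $\fq$ the element $b$ is a unit and the discriminant has valuation two. Modulo
$\fq$, the only multiple root of $f$ is the double root $(d-1)/d$. So $f=f_1f_2$ over
$\OO_{L,\fq}$, with $f_1$ monic quadratic, and with $f_2$ separable and coprime to $f_1$
modulo $\fq$. As $\fq$ is odd, $f_1=(x-a)^2-\varpi^2\varepsilon$ for a uniformizer
$\varpi$ and a unit $\varepsilon$. The maximal order of this quadratic factor is
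generated by $(x-a)/\varpi$. It follows that $\OO_{K'}/\OO_L[\theta]\cong\OO_L/\fq$. Hence
$\fq\bigwedge^d\OO_{K'}=\bigwedge^d\OO_L[\theta]$ is free, and $\St(K'/L)=[\fq]^{-1}=c$.
\end{proof}

\section{Proof of Proposition \ref{main}}

\begin{proof}[Proof of Prop. \ref{main}]
(1) If $d=d'$ and the pairs are isomorphic, the completions are isomorphic, since
they depend on the lattice only through its rank. Conversely, if
$\pi'\in\mathfrak g(\pi)$, then $\pi'\cong(\OO_L^{d-1}\oplus\fa)\rtimes U$ by
Proposition~\ref{genus}. Lemma~\ref{isos} gives $d=d'$ and $(L,U)\cong(L',U')$.

(2) This is Lemma~\ref{isos}.

(3) By (1) we have $d'=d=1$, so $K=L$ and $K'=L'$. Both Steinitz classes are trivial,
and (2) applies.

(4) By Lemma~\ref{structure}, $d\geq3$ is odd. Apply Lemma~\ref{steinitz} with
$c=\St(K/L)$. The real embeddings of each resulting field $K'$ correspond bijectively
to those of $L$, and hence to those of $K$. So $U$ is admissible for $K'$, and
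$X(K';U)$ is diffeomorphic to $X$ by (2). A number field has only finitely many
ramified primes, so varying $\fl$ produces infinitely many Galois closures.
\end{proof}

\begin{corollary}\label{signatures}
For $s,t\geq1$ the following are equivalent:
\begin{enumerate}
\item For every Oeljeklaus-Toma manifold of signature $(s,t)$, the finite quotients
of $\pi$ determine $K$.
\item For every such manifold, the diffeomorphism type determines the Galois closure
of $K$.
\item There is no factorization $s+2t=dn$ with $d\geq3$ odd and $n\geq s+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). By Lemma~\ref{structure}, (3) forces simple type, which
gives (1). Suppose $s+2t=dn$ as in (3). Then $n\equiv s\pmod2$, so there is a field of
signature $(s,(n-s)/2)$, and it has an admissible group $U$ \cite[\S1]{OT}. By
Lemma~\ref{steinitz} it has an extension $K$ of degree $d$ and signature $(s,t)$ for
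which $U$ is still admissible. Then $X(K;U)$ is not of simple type, and (2) fails by
Proposition~\ref{main}(4).
\end{proof}

\begin{example}
In the counterexample of \cite[Example~2]{Br}, $L$ is the cubic field of discriminant
$-31$ and $d=3$. Since $h_L=1$, \emph{every} cubic extension of $L$ with one real place
gives the same smooth manifold for the given $U$.

Now take $L=\Q[T]/(T^3+4T-1)$ and $U=\langle T\rangle$. This field has discriminant
$-283$, class number two, and no non-trivial automorphisms. The genus of the
fundamental group of the Inoue surface $X(L;U)$ thus has exactly two elements.
Lemma~\ref{steinitz} with $d=3$ realizes both ideal classes. It yields two
Oeljeklaus-Toma manifolds of signature $(1,4)$ whose fundamental groups have the
same finite quotients but are not isomorphic.
\end{example}

\section{Covers of prime degree}

\begin{proof}[Proof of Prop. \ref{primecovers}]
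A solvable transitive permutation group of prime degree $p$ has the form
$\F_p\rtimes C_k$ with $C_k\subseteq\F_p^\times$ of order $k$. So $k\in D_p(X)$ means that
$k>1$ and $\pi$ surjects onto this group. Under such a surjection, $\OO_K$ maps to an
abelian subgroup containing the commutator subgroup $\F_p$, hence onto $\F_p$.

Let $N/\Q$ be finite Galois and contain $K$ and $K'$. Let $\sigma$ and $\sigma'$ run
through their embeddings into $N$. If $p$ splits completely in $N$ and $\fP\mid p$,
Lemma~\ref{characters} shows that $D_p(X)$ is the set of orders $>1$ of the groups
$\bar\sigma(U)$. For all but finitely many $p$, none of these groups is trivial, and
likewise for $U'$. A subgroup of $\F_p^\times$ is determined by its order. So for all
split $p$ outside a set $\mathcal Z$ of density zero,
\begin{equation}\label{subgroups}
\{\bar\sigma(U)\}_\sigma=\{\bar\sigma'(U')\}_{\sigma'}.
\end{equation}

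Let $W$ be generated by all $\sigma U$ and $\sigma'U'$, and let $\mathbf T$ be the compact
torus $\Hom(W/W_{\mathrm{tor}},\R/\Z)$. For a subgroup $V\subseteq W$ write
$V^\perp\subseteq\mathbf T$ for its annihilator. We claim that
\begin{equation}\label{unions}
\bigcup_\sigma(\sigma U)^\perp=\bigcup_{\sigma'}(\sigma'U')^\perp.
\end{equation}
A torsion point of $(\sigma U)^\perp$ has the form $\psi/n$ with $\psi\in\Hom(W,\Z)$ and
$\psi(\sigma U)\subseteq n\Z$. Apply Lemma~\ref{kummer} with $m=en$. Then $\lambda$ kills
$\bar\sigma(U)$, so by Equation~\ref{subgroups} it kills some $\bar\sigma'(U')$. This says
that $\psi/n\in(\sigma'U')^\perp$. Torsion points are dense in every closed subgroup of
$\mathbf T$, so one inclusion follows, and the other holds by symmetry. In particular,
all groups in Equation~\ref{unions} have the same dimension.

Fix $\sigma_0$. Every connected component of $(\sigma_0U)^\perp$ lies in a single
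$(\sigma'U')^\perp$, because a torus is not a finite union of cosets of proper closed
subgroups. For such a $\sigma'$ the identity components of the two annihilators agree,
by dimension. So $\sigma_0U$ and $\sigma'U'$ are commensurable. By stable simplicity,
their intersection generates both $\sigma_0K$ and $\sigma'K'$. Hence
$\sigma'^{-1}\sigma_0$ is an isomorphism $K\to K'$ as required.

Now suppose $\#\Aut(K)\leq2$. At most two embeddings $\sigma'$ have image $\sigma_0K$, and
we have just seen that their annihilators cover $(\sigma_0U)^\perp$. No group is a union
of two proper subgroups. Using this twice, we find $\sigma'$ and $\sigma$ with
$\sigma'K'=\sigma_0K$ and
\[
(\sigma_0U)^\perp\subseteq(\sigma'U')^\perp\subseteq(\sigma U)^\perp.
\]
An element of $\Gal(N/\Q)$, acting on $\mathbf T$ with finite order, carries the first
group to the last. So all three coincide. By duality, $\sigma_0U$ and $\sigma'U'$ agree
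modulo roots of unity. Thus $\sigma'^{-1}\sigma_0(U)$ and $U'$ agree modulo roots of unity
of $K'$. Both groups are totally positive and $K'$ has a real place, so they are equal.
\end{proof}

\section{The volume of the genus}\label{volume}

Let $t=1$ and let $U=\OO_K^{\times,+}$ be the group of all totally positive units.
Braunling \cite[Prop.~3]{Br} expressed the volume of $X$ through the residue of
$\zeta_K$ divided by $h_K$. Summing over the manifolds that realize the genus removes
this denominator.

For a fractional ideal $\fa$ put $X_\fa:=(\HH^s\times\C)/(\fa\rtimes U)$. Up to
biholomorphism it depends only on the class of $\fa$ in the narrow class group
$\Cl^+(K)$. By Proposition~\ref{genus}, the groups $\pi_1(X_\fa)$ are exactly the members
of the genus of $\pi_1(X)$. We measure volumes with $(y_1\cdots y_s)^{-1}$ times Lebesgue
measure. This is the volume form of \cite[\S6]{Br} up to a constant depending only on
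$s$.

\begin{corollary}
With $\Delta_K$ the discriminant and $\pi=3.14\ldots$, we have
\[
\sum_{[\fa]\in\Cl^+(K)}\frac{\Vol(X_\fa)}{\Nm\fa}
=\frac{|\Delta_K|}{4\pi}\operatorname*{res}_{z=1}\zeta_K(z).
\]
\end{corollary}

\begin{proof}
In the coordinates from the proof of Lemma~\ref{isos} the measure is Lebesgue measure,
and a fundamental domain is the product of one for $\fa$ and one for $U$. With $R_K$ the
regulator, this gives
\[
\Vol(X_\fa)=\tfrac12\sqrt{|\Delta_K|}\,\Nm\fa\cdot[\OO_K^\times:\pm U]\,R_K.
\]
(The index equals $1$ for $s=1$ but can be larger in general. It is absent from the
formula in the cited version of \cite{Br}.) Since
$\#\Cl^+(K)\cdot[\OO_K^\times:\pm U]=2^{s-1}h_K$, the sum equals
$2^{s-2}h_KR_K\sqrt{|\Delta_K|}$. By the class number formula the residue is
$2^s\pi h_KR_K/\sqrt{|\Delta_K|}$.
\end{proof}

\begin{thebibliography}{CHLR}

\bibitem[Br]{Br} O.~Braunling, \emph{Oeljeklaus-Toma manifolds and arithmetic
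invariants}, arXiv:1503.02187. Numbering follows the version of March 2015.

\bibitem[BV]{BV} O.~Braunling and V.~Vuletescu, \emph{Automorphisms of OT manifolds and
ray class numbers}, arXiv:1807.11596.

\bibitem[CHLR]{CHLR} T.~Chinburg, E.~Hamilton, D.~Long and A.~Reid, \emph{Geodesics and
commensurability classes of arithmetic hyperbolic 3-manifolds}, Duke Math. J.
\textbf{145} (2008), 25--44.

\bibitem[CS]{CS} C.~Corrales-Rodrig\'a\~nez and R.~Schoof, \emph{The support problem and
its elliptic analogue}, J. Number Theory \textbf{64} (1997), 276--290.

\bibitem[DFPR]{DFPR} J.~Dixon, E.~Formanek, J.~Poland and L.~Ribes, \emph{Profinite
completions and isomorphic finite quotients}, J. Pure Appl. Algebra \textbf{23} (1982),
227--231.

\bibitem[GPS]{GPS} F.~Grunewald, P.~Pickel and D.~Segal, \emph{Polycyclic groups with
isomorphic finite quotients}, Ann. of Math. \textbf{111} (1980), 155--195.

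\bibitem[Ha]{Ha} L.~Hanany, \emph{Regularity of profinite isomorphisms of hyperbolic
3-manifolds}, arXiv:2607.04530.

\bibitem[Ka]{Ka} S.~Kanda, \emph{Several complex structures on the Oeljeklaus-Toma
manifolds}, arXiv:2506.17727.

\bibitem[Ke]{Ke} K.~Kedlaya, \emph{A construction of polynomials with squarefree
discriminants}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3025--3033.

\bibitem[KP]{KP} C.~Khare and D.~Prasad, \emph{Reduction of homomorphisms mod $p$ and
algebraicity}, J. Number Theory \textbf{105} (2004), 322--332.

\bibitem[Ko]{Ko} K.~Komatsu, \emph{On the adele rings of algebraic number fields},
Kodai Math. Sem. Rep. \textbf{28} (1976), 78--84.

\bibitem[Liu]{Liu} Y.~Liu, \emph{Finite-volume hyperbolic 3-manifolds are almost
determined by finite quotient groups}, Invent. Math. \textbf{231} (2023), 741--804.

\bibitem[Ne]{Ne} G.~de~Jesus Nery, \emph{Profinite genus of fundamental groups of torus
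bundles}, arXiv:1811.07202.

\bibitem[OT]{OT} K.~Oeljeklaus and M.~Toma, \emph{Non-K\"ahler compact complex manifolds
associated to number fields}, Ann. Inst. Fourier \textbf{55} (2005), 161--171.

\bibitem[PV]{PV} M.~Parton and V.~Vuletescu, \emph{Examples of non-trivial rank in
locally conformal K\"ahler geometry}, Math. Z. \textbf{270} (2012), 179--187.

\bibitem[Ri]{Ri} K.~Ribet, \emph{Kummer theory on extensions of abelian varieties by
tori}, Duke Math. J. \textbf{46} (1979), 745--761.

\bibitem[Ue]{Ue} J.~Ueki, \emph{Effective detection of $F_2$-by-$\mathbb Z$ groups by
finite groups}, arXiv:2612.00365.

\bibitem[Ve]{Ve} S.~Vemulapalli, \emph{The Steinitz realization problem},
arXiv:2406.08643.

\bibitem[Wy]{Wy} J.~Wykowski, \emph{Profinite rigidity over Noetherian domains},
arXiv:2502.10278.

\bibitem[Xu]{Xu} X.~Xu, \emph{Profinite rigidity in lattices of
$\mathrm{PSL}(2,\mathbb C)$}, arXiv:2608.07350.

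\end{thebibliography}
\end{document}
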